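\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Yamabe flow with prescribed scalar curvature]{The Yamabe flow with prescribed scalar curvature by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Amacha and Regbaoui on the global existence and convergence of the Yamabe flow with prescribed scalar curvature $f$, on a closed manifold of negative scalar curvature. Below a supersolution, the maximum principle gives $R_g-f\ge -Ae^{-\gamma t}$. This one-sided bound yields both compactness and convergence, without integral curvature estimates and without the \L ojasiewicz--Simon inequality.
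\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g_0)$ be a closed connected Riemannian manifold of dimension $n\ge3$ whose scalar curvature $R_0$ is negative, and let $f\in C^\infty(M)$. Put
$$N=\frac{n+2}{n-2},\qquad c_n=\frac{4(n-1)}{n-2},\qquad L=-c_n\Delta+R_0,$$
where $\Delta$ is the Laplacian of $g_0$. The metric $g=u^{4/(n-2)}g_0$ has scalar curvature $R_g=u^{-N}Lu$. To prescribe $R_g=f$ is therefore to solve
\begin{equation}\label{ell}
Lu=fu^N,\qquad u>0 .
\end{equation}
The solutions are the critical points of
$$\mathcal E(g)=\int_M\Big(R_g-\frac{n-2}{n}f\Big)dV_g=\int_M\Big(uLu-\frac{n-2}{n}fu^{N+1}\Big)dV_{g_0}.$$
Amacha and Regbaoui \cite{AR} studied the associated gradient flow $\partial_tg=-(R_g-f)g$, which for the conformal factor reads
\begin{equation}\label{flow}
\partial_tu^N=\frac{n+2}{4}\big(fu^N-Lu\big),\qquad u(0)=u_0 .
\end{equation}
The purpose of this note is to prove their results in a simpler way. The first one holds for arbitrary $f$.

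\begin{theo}\label{exist}
For every positive $u_0\in C^\infty(M)$, problem \eqref{flow} has exactly one smooth positive solution on $[0,+\infty)\times M$, and $\frac{d}{dt}\mathcal E(g(t))\le0$ for all $t\ge0$.
\end{theo}

Convergence requires hypotheses on $f$. For a nonempty open set $\Omega\subset M$, let
$$\lambda_\Omega=\inf\Big\{\int_M\big(c_n|\nabla\phi|^2+R_0\phi^2\big)dV_{g_0}\ :\ \phi\in H^1_0(\Omega),\ \|\phi\|_{L^2}=1\Big\}.$$
The hypotheses of \cite{AR} are that, for some $\Omega$,
\begin{gather}
\lambda_\Omega>0\quad\text{and}\quad f<0\ \text{ on }M\setminus\Omega,\tag{H1}\\
\sup_\Omega f\le C_\Omega\inf_{M\setminus\Omega}|f| .\tag{H2}
\end{gather}
Here $C_\Omega>0$ depends on $\Omega$ but not on $f$. It is given in \eqref{const}, and is at least as large as the constant of \cite{AR}. As in the proof given there, $\Omega$ is understood to be regular enough that $\lambda_D>0$ for some open set $D\supset\overline\Omega$. This is automatic when $\Omega$ has smooth or Lipschitz boundary. Remark \ref{rough} shows that the next theorem is false for arbitrary open sets, and that our argument covers every pair $(\Omega,C_\Omega)$ for which it is true.

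\begin{theo}\label{conv}
Under {\rm(H1)--(H2)} there is a positive $\bar u\in C^\infty(M)$ with the following property. Whenever $0<u_0\le\bar u$, the metrics $g(t)$ converge in $C^\infty$, as $t\to+\infty$, to a conformal metric $g_\infty$ with $R_{g_\infty}=f$.
\end{theo}

\begin{cor}\label{cor}
If $f<0$ almost everywhere, the conclusion of Theorem \ref{conv} holds, and in fact it holds for every positive $u_0\in C^\infty(M)$.
\end{cor}

The last result shows that (H1) cannot be dropped.

\begin{theo}\label{blow}
If no open set satisfies {\rm(H1)}, then for every solution of \eqref{flow} there is $C>0$ such that $\max_Mu(t)\ge Ct^{(n-2)/(n+2)}$ for all $t\ge0$.
\end{theo}

In \cite{AR}, compactness comes from two series of $L^p$ estimates on $R_g-f$, in the manner of Brendle \cite{Br}, and convergence of the whole flow comes from Simon's theorem \cite{Si}. Integral estimates of this kind are also used for related flows in \cite{CHS,MZ}. When $f\le0$ the limit can be identified by uniqueness for the elliptic equation, as Yu \cite{Yu} does for a Hermitian analogue. When $f$ changes sign, however, \eqref{ell} may have several solutions \cite{MZ}.

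We use instead the operator $P=\partial_t-(n-1)\Delta_g-f$. For any fixed conformal metric $\bar g$,
$$P(R_g-f)\ge0\qquad\text{and}\qquad P(1-g/\bar g)\ge R_{\bar g}-f .$$
Thus a metric with $R_{\bar g}>f$ provides a barrier for the curvature, and not only for $u$. The result is the bound $R_g-f\ge-Ae^{-\gamma t}$, which makes $u$ monotone in time up to an integrable error. The same bound traps $u$ between solutions of two linear heat equations, and this gives a H\"older estimate. The tools we quote are the maximum principle, short time existence, Schauder estimates, first Dirichlet eigenfunctions, and Gaussian bounds for the heat kernel of the fixed metric $g_0$.

Several ingredients have earlier sources. The supersolution of Proposition \ref{super} is that of \cite{AR}; for the elliptic problem and the role of (H1), see Rauzy \cite{Ra}. The convexity inequality in Lemma \ref{key} underlies a necessary condition of Kazdan and Warner \cite{KW}. Ye \cite{Ye} treated the negative case of the usual Yamabe flow by the maximum principle, and comparing the speed of a flow with a positive function of the solution recalls Tso \cite{Ts}. The overlap argument in Proposition \ref{reg} goes back to Nash \cite{Na}. That proposition also follows from the general theories of \cite{Na,KS}, but the curvature bound allows a short direct proof.

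Section 2 contains the regularity estimate and the proof of Theorem \ref{exist}. The remaining results are proved in Section 3.

\section{Global existence of the flow}

Write $w=R_g-f$. Equation \eqref{flow} is equivalent to each of
\begin{equation}\label{forms}
\partial_t\log u=-\frac{n-2}{4}\,w,\qquad\qquad \partial_tu=a\,\Delta u+b,
\end{equation}
where $a=(n-1)u^{1-N}$ and $b=\frac{n-2}{4}(f-R_0u^{1-N})u$. It is a quasilinear parabolic equation, so it has a smooth positive solution on a maximal interval $[0,T^*)$. The difference of a positive supersolution and a positive subsolution satisfies a linear parabolic inequality. Hence the comparison principle holds, and in particular the solution is unique.

Differentiating the formula for the scalar curvature, with $g(t)$ as background metric, gives $\partial_tR_g=(n-1)\Delta_gw+R_gw$. In other words,
\begin{equation}\label{Pw}
Pw=w^2\ge0,\qquad\text{where } P=\partial_t-(n-1)\Delta_g-f .
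\end{equation}
We shall use the maximum principle for $P$: if $Pv\ge0$ and $v(0)\ge0$, then $v\ge0$; if also $v(0)\not\equiv0$, then $v>0$ for $t>0$.

\begin{prop}\label{bounds}
There are constants $m,A,B>0$ such that $m\le u\le Ae^{Bt}$ and $w\ge-Ae^{Bt}$ on $[0,T^*)\times M$.
\end{prop}

\begin{proof}
Since $R_0<0$, every small constant $m$ is a subsolution of \eqref{forms}. If $A\ge1$ and $B$ is large, then $Ae^{Bt}$ is a supersolution, and $P(w+Ae^{Bt})\ge(B-f)Ae^{Bt}\ge0$. Choose $m$ small and $A$ large enough for the three inequalities to hold at $t=0$. They then hold for all $t$.
\end{proof}

The next estimate will serve both on finite and on infinite time intervals.

\begin{prop}\label{reg}
Let $u$ solve \eqref{flow} on $[0,T)$, where $T\le+\infty$. Suppose that $u$ and $1/u$ are bounded and that $w$ is bounded from below. Then every derivative of $u$ is bounded on $[0,T)\times M$.
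\end{prop}

\begin{proof}
In \eqref{forms}, $b$ is bounded and $a_1\le a\le a_2$ for some positive constants $a_1,a_2$. Moreover $c_n\Delta u=R_0u-(w+f)u^N$ is bounded from above. Therefore
$$\partial_tu-a_1\Delta u=(a-a_1)\Delta u+b\le C,\qquad \partial_tu-a_2\Delta u=(a-a_2)\Delta u+b\ge-C .$$
Set $u(t)=u_0$ for $t<0$. With a larger $C$, the bounds $\partial_tu-a_1\Delta u\le C$ and $\partial_tu-a_2\Delta u\ge-C$ hold for negative times too. The maximum principle for the heat equation gives
\begin{equation}\label{trap}
e^{a_2s\Delta}u(t-s)-Cs\ \le\ u(t)\ \le\ e^{a_1s\Delta}u(t-s)+Cs\qquad(t<T,\ s>0).
\end{equation}
The kernel $H_s$ of $e^{s\Delta}$ has total mass one and obeys the Gaussian bounds (see \cite{LY})
\begin{equation}\label{gauss}
C^{-1}s^{-n/2}e^{-Cd(x,z)^2/s}\le H_s(x,z)\le Cs^{-n/2}e^{-d(x,z)^2/(Cs)}\qquad(0<s\le2a_2),
\end{equation}
where $d$ is the distance of $g_0$.

Fix $T'<T$, and let $\alpha\in(0,1)$ be chosen below. Let $K$ be the least constant such that
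$$u(t,x)-u(t',y)\le Kr^\alpha,\qquad r=d(x,y)+|t-t'|^{1/2},$$
for all $t,t'\le T'$ and $x,y\in M$. It is finite, because $u$ is bounded and Lipschitz on $(-\infty,T']\times M$.

Take two points with $0<r\le1$ and put $\tau=\min(t,t')-r^2$. Let $\mu$ and $\nu$ be the probability measures with densities $H_{a_1(t-\tau)}(x,\cdot)$ and $H_{a_2(t'-\tau)}(y,\cdot)$. Let $\sigma$ be the normalized volume measure of the ball $B_r(x)$. Both $t-\tau$ and $t'-\tau$ lie in $[r^2,2r^2]$, and $d(x,y)\le r$. So by \eqref{gauss} there are $\varepsilon\in(0,\frac12]$ and $\Lambda>0$, depending only on $g_0,a_1,a_2$, such that
$$\mu\ge\varepsilon\sigma,\qquad\nu\ge\varepsilon\sigma,\qquad\int_Md(x,\cdot)\,d(\mu+\nu)\le\Lambda r .$$
Write $\mu=\varepsilon\sigma+(1-\varepsilon)\mu'$ and $\nu=\varepsilon\sigma+(1-\varepsilon)\nu'$. Then $\mu'\le2\mu$ and $\nu'\le2\nu$ are probability measures, and $\iint d(z,z')\,d\mu'(z)\,d\nu'(z')\le2\Lambda r$. Apply the upper bound of \eqref{trap} at $(t,x)$ and the lower bound at $(t',y)$. The common part $\varepsilon\sigma$ cancels, and Jensen's inequality gives
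\begin{align*}
u(t,x)-u(t',y)&\le(1-\varepsilon)\iint\big(u(\tau,z)-u(\tau,z')\big)\,d\mu'(z)\,d\nu'(z')+Cr^2\\
&\le(1-\varepsilon)K(2\Lambda r)^\alpha+Cr^2 .
\end{align*}
Choose $\alpha$ so small that $\theta=(1-\varepsilon)(2\Lambda)^\alpha<1$. Pairs with $r>1$ are controlled by the bound on $u$. We conclude that $K\le\theta K+C$, so $K$ is bounded independently of $T'$.

Thus $u$ is bounded in the parabolic H\"older space $C^{0,\alpha}$. If $u$ is bounded in $C^{k,\alpha}$, then so are $a$ and $b$, and the interior Schauder estimates \cite[Chapter IV]{LSU}, on cylinders of fixed size, bound $u$ in $C^{k+2,\alpha}$ away from $t=0$. Near $t=0$ the solution is smooth. Induction on $k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
If $T^*$ were finite, Propositions \ref{bounds} and \ref{reg} would show that $u$ extends smoothly to $t=T^*$, with $u\ge m$. The flow could then be continued, which is impossible. Finally, by \eqref{forms},
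\[
\frac{d}{dt}\mathcal E(g)=2\int_M(Lu-fu^N)\,\partial_tu\,dV_{g_0}=-\frac{n-2}{2}\int_Mw^2\,dV_g\le0 .\qedhere
\]
\end{proof}

\section{Long time behavior of the flow}

Conditions (H1)--(H2) are used only to produce a supersolution of \eqref{ell}.

\begin{prop}\label{super}
Under {\rm(H1)--(H2)} there is a conformal metric $\bar g$ with $R_{\bar g}\ge f$ and $R_{\bar g}\not\equiv f$.
\end{prop}

\begin{proof}
Let $D\supset\overline\Omega$ be open with $\lambda_D>0$. On each component of $D$, let $\varphi$ be a positive first Dirichlet eigenfunction of $L$, so that $L\varphi\ge\lambda_D\varphi$ in $D$. Take $\chi\in C_0^\infty(D)$ with $0\le\chi\le1$ and $\chi=1$ on $\overline\Omega$, and set
$$\psi=\chi\varphi+1-\chi>0,\qquad S=\psi^{-N}L\psi .$$
The function $S$ is positive on $\overline\Omega$, and it is negative at a minimum point of $\psi$. Define
\begin{equation}\label{const}
C_\Omega=\frac{\min_{\overline\Omega}S}{\max_M(-S)},\qquad\kappa=\frac{\inf_{M\setminus\Omega}|f|}{\max_M(-S)} .
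\end{equation}
The metric $\bar g=\kappa^{-1}\psi^{4/(n-2)}g_0$ has scalar curvature $\kappa S$. Outside $\Omega$ we have $\kappa S\ge-\inf_{M\setminus\Omega}|f|\ge f$. In $\Omega$ we have $\kappa S\ge C_\Omega\inf_{M\setminus\Omega}|f|\ge f$ by (H2). On $\partial\Omega$, which is nonempty since $M$ is connected, $\kappa S>0>f$.
\end{proof}

In \cite{AR} one normalizes $\varphi\le1$ and uses the constant $\lambda_D(\min\psi)^N/\max|L\psi|$, which does not exceed our $C_\Omega$. The function $\bar u$ used there is a multiple of $\psi$, and Proposition \ref{main} below applies to it as well.

The following computation is the main point of the proof.

\begin{lem}\label{key}
Let $\bar g=\bar u^{4/(n-2)}g_0$ be a fixed conformal metric. Along the flow, the function $h=1-(u/\bar u)^{4/(n-2)}$ satisfies $Ph\ge R_{\bar g}-f$.
\end{lem}

\begin{proof}
Put $\phi=\bar u/u$ and $\rho=\phi^{1-N}=1-h$. Since $g=\rho\,\bar g$, we have $\partial_t\rho=-w\rho$. Since $\bar g=\phi^{4/(n-2)}g$, we have $R_{\bar g}\phi^N=-c_n\Delta_g\phi+R_g\phi$. The function $s\mapsto s^{1-N}$ is convex and $(n-1)(N-1)=c_n$, so
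$$(n-1)\Delta_g\rho\ge-c_n\phi^{-N}\Delta_g\phi=R_{\bar g}-R_g\rho .$$
Therefore
\[
Ph=w\rho+(n-1)\Delta_g\rho-f(1-\rho)\ge(R_g-f)\rho+R_{\bar g}-R_g\rho-f+f\rho=R_{\bar g}-f .\qedhere
\]
\end{proof}

\begin{prop}\label{main}
Let $\bar g=\bar u^{4/(n-2)}g_0$ satisfy $R_{\bar g}\ge f$ and $R_{\bar g}\not\equiv f$. If $0<u_0\le\bar u$, then $u(t)$ converges in $C^\infty(M)$ to a solution of \eqref{ell}.
\end{prop}

\begin{proof}
We may assume that $R_{\bar g}>f$ and $u_0<\bar u$ everywhere. Indeed, run the flow for unit time from both $u_0$ and $\bar u$. The two solutions stay ordered, and the scalar curvature of the larger one becomes strictly greater than $f$, by \eqref{Pw} and the strong maximum principle. Now multiply the larger one by a constant slightly greater than $1$.

Let $\gamma=\min_M(R_{\bar g}-f)>0$. The function $h<1$ of Lemma \ref{key} satisfies $Ph\ge\gamma$ and $h(0)>0$. Hence $h>0$, and with Proposition \ref{bounds} we get $m\le u<\bar u$ for all time. Choose $A>0$ such that $w+Ah\ge0$ at $t=0$. Since
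$$P\big(w+Ae^{-\gamma t}h\big)\ge w^2+Ae^{-\gamma t}(\gamma-\gamma h)\ge0,$$
the maximum principle gives
\begin{equation}\label{decay}
w\ge-Ae^{-\gamma t}h\ge-Ae^{-\gamma t}.
\end{equation}

By \eqref{forms} and \eqref{decay}, the function
$$\log u+\frac{(n-2)A}{4\gamma}\,e^{-\gamma t}$$
is nonincreasing in $t$. It is bounded from below, so $u(t)$ converges pointwise to a function $u_\infty\ge m$. By Proposition \ref{reg} and the Arzel\`a--Ascoli theorem, the convergence holds in $C^\infty(M)$. In particular $\partial_t\log u$ tends to $-\frac{n-2}{4}(R_{g_\infty}-f)$, where $g_\infty=u_\infty^{4/(n-2)}g_0$. This limit must vanish, because $\log u$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Apply Proposition \ref{main} to the metric of Proposition \ref{super}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The compact set $Z=\{f\ge0\}$ has measure zero, so it lies in nonempty open sets $D$ of arbitrarily small volume. For $\phi\in H_0^1(D)$, the H\"older and Sobolev inequalities give $\|\phi\|_{L^2}\le C\operatorname{vol}(D)^{1/n}\|\phi\|_{H^1}$. Hence $\lambda_D>0$ once the volume is small. Any nonempty open $\Omega\supset Z$ with $\overline\Omega\subset D$ then satisfies (H1), and (H2) holds because $f\le0$. Let $\bar g$ be given by Proposition \ref{super}. For $0<\delta\le1$, the metric $\delta^{-1}\bar g$ has scalar curvature $\delta R_{\bar g}\ge\delta f\ge f$, with strict inequality somewhere. For small $\delta$ it lies above any given initial metric, and Proposition \ref{main} applies.
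\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
The set $Z=\{f\ge0\}$ is nonempty, since otherwise a small ball would satisfy (H1). Fix $t>0$. With $m$ as in Proposition \ref{bounds}, put
$$V=\int_0^t\Big(u(s)-\frac m2\Big)ds>0 .$$
Integrating \eqref{flow} in time, we find that on $Z$
\begin{align*}
LV&=f\int_0^tu^N(s)\,ds-\frac{4}{n+2}\big(u^N(t)-u_0^N\big)+\frac{mt}{2}|R_0|\\
&\ge\frac{mt}{2}\min_M|R_0|-\frac{4}{n+2}\max_Mu^N(t).
\end{align*}
It is therefore enough to show that $LV\le0$ at some point of $Z$. If not, then $D=\{LV>\varepsilon V\}$ contains $Z$ for some $\varepsilon>0$. For $\phi\in C_0^\infty(D)$, integration by parts gives the classical identity
$$\int_M\big(c_n|\nabla\phi|^2+R_0\phi^2\big)dV_{g_0}=\int_M\Big(c_nV^2\Big|\nabla\frac\phi V\Big|^2+\frac{LV}{V}\,\phi^2\Big)dV_{g_0},$$
so $\lambda_D\ge\varepsilon$. Any open $\Omega\supset Z$ with $\overline\Omega\subset D$ then satisfies (H1), a contradiction.
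\end{proof}

\begin{rem}\label{rough}
Theorem \ref{conv} needs some condition on $\Omega$ beyond $\lambda_\Omega>0$. Cover $M$ by finitely many small geodesic balls, each with positive first eigenvalue, and let $\Omega$ be the complement of the union of their boundary spheres. Every component of $\Omega$ lies in one of the balls, so $\lambda_\Omega>0$. Since $M\setminus\Omega$ has measure zero, for any $C_\Omega>0$ there is a smooth $f\le C_\Omega$ with $f=-1$ on $M\setminus\Omega$ and $\int_Mf\,dV_{g_0}>0$. For this $f$, equation \eqref{ell} has no solution: dividing it by $u^N$ and integrating would give $\int_Mf\,dV_{g_0}<0$.

On the other hand, let $\Omega$ be any open set, however irregular, and let $C_\Omega>0$ be any constant for which (H1)--(H2) imply that \eqref{ell} is solvable. Given $f$ satisfying these conditions, increase it slightly on a small ball in $\Omega$ near $\partial\Omega$, keeping it negative there. The new function still satisfies (H1)--(H2), so it is the scalar curvature of a conformal metric $\bar g$. Proposition \ref{main} applies to $\bar g$ and gives the conclusion of Theorem \ref{conv} for $f$.
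\end{rem}

\end{document}
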